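\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hcentering,vcentering]{geometry}
\usepackage{hyperref}

\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\supp}{\mathrm{supp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Random walks on CAT(0) spaces and a maximum principle for angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider a countable group $G$ of isometries of a proper $\cat(0)$ space $X$, and multiply independent elements $\omega_1,\omega_2,\dots$ of $G$ with a common law $\mu$ to form $Z_n=\omega_1\cdots\omega_n$. One would like to know whether the path $(Z_nx)_n$ has a limit in the visual compactification $\overline X=X\cup\bd X$. In Euclidean space it need not. For hyperbolic spaces and non-elementary groups it does, as shown by V.~Kaimanovich \cite{Kai00} and, without properness, by J.~Maher and G.~Tiozzo \cite{MT18}. C.~Le Bars \cite{LB22} discovered that in the $\cat(0)$ setting a single rank one isometry is enough, with no assumption of properness or cocompactness on the action and no moment assumption on $\mu$. The purpose of this paper is to give a short proof of his theorem that uses only textbook $\cat(0)$ geometry and the martingale convergence theorem.

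Two statements are involved; the terms are defined in Section \ref{background}. The first identifies the candidate for the law of the limit.

\begin{thm}[Le Bars]\label{measure thm}
Suppose that a countable group $G$ acts by isometries on a proper $\cat(0)$ space $X$, that the action is non-elementary, and that some element of $G$ has rank one. If $\mu\in\prob(G)$ is admissible, then $\overline X$ carries exactly one $\mu$-stationary probability measure $\nu$.
\end{thm}

The second is the main theorem of \cite{LB22}.

\begin{thm}[Le Bars]\label{convergence thm}
Under the hypotheses of Theorem \ref{measure thm}, for almost every $\omega$ there is a point $z^+(\omega)\in\bd X$ such that $Z_n(\omega)x\to z^+(\omega)$ for all $x\in X$. The law of $z^+$ is $\nu$.
\end{thm}

Before \cite{LB22}, convergence had been established by W.~Ballmann for compact rank one manifolds \cite{Bal89} and for groups satisfying the duality condition \cite[Section III.4]{Bal95}, by A.~Karlsson and G.~Margulis for walks with finite first moment and positive drift \cite{KM99}, and by T.~Fern\'os, J.~L\'ecureux and F.~Math\'eus for cube complexes \cite{FLM18}. Le Bars later gave a second proof \cite{LB23}, which also covers non-proper spaces. It transfers the walk to the hyperbolic models of H.~Petyt, D.~Spriano and A.~Zalloum \cite{PSZ24} and uses the theory of random walks on hyperbolic spaces. I.~Choi \cite{Cho22} has obtained limit laws for groups with contracting isometries by the method of pivots.

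Our argument also recovers the other two results announced in \cite{LB22}: almost every pair of limit points is joined by a rank one geodesic (Corollary \ref{rank one cor}), and the walk escapes at linear speed. That the latter requires no moment assumption is known from \cite{Cho22}.

\begin{thm}\label{drift thm}
Under the hypotheses of Theorem \ref{measure thm}, for every $x\in X$ we have almost surely
\[
\liminf_{n\to\infty}\frac1n\,d(x,Z_nx)>0 .
\]
In particular, the drift is positive when $\mu$ has finite first moment.
\end{thm}

The proof of Theorems \ref{measure thm} and \ref{convergence thm} turns on the function
\[
\Phi(\eta)=\int_{\bd X}\big(\pi-\angle(\eta,\zeta)\big)\,d\nu(\zeta),\qquad \eta\in\bd X,
\]
where $\nu$ is any stationary measure and $\angle$ is the angular metric. This function is harmonic and upper semicontinuous, so it attains its maximum on a closed invariant set. Such a set contains the infinitely many translates of an endpoint of a rank one axis, and at each of them $\Phi$ is $\pi$ times the mass of that point. Hence $\Phi=0$. It follows that $g_n\nu\to\delta_\xi$ whenever $g_nx\to\xi\in\bd X$, and the martingale $Z_n\nu$ then forces the path to converge.

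In \cite{LB22}, the corresponding null set statement is reached through a pair of independent rank one elements, uniform North-South dynamics, a separation lemma for Tits balls and the disjoint translates criterion of \cite{MT18}. Escape to infinity is a further argument, based on Ballmann's lemma on geodesics near a rank one geodesic. None of these tools is needed here, and neither is the Tits length metric. The dynamical facts we do need are all proved below, starting from the angle sum in a triangle with one vertex at infinity.

Much of the framework is inherited. Deducing convergence of paths from convergence of translated measures is H.~Furstenberg's method \cite{Fur63,Fur73}, used in \cite{Bal89,Woe89,Kai00}, and combining it with the $\pi$-convergence of P.~Papasoglu and E.~Swenson \cite{PS09} is the idea of \cite{LB22}. Lemma \ref{angle lem} is a pointwise form of \cite[Lemma 19]{PS09} and rests on the same triangle; for precursors see \cite{Rua01,Kar05}. Lemmas \ref{axis lem} and \ref{orbit lem} are weak forms of \cite[Lemma III.3.3]{Bal95} and \cite[Proposition 3.4]{CF10}. The maximum principle is the classical way to rule out atoms of a stationary measure. Our contribution is to apply it to $\Phi$, and to observe that this reduces the required geometry to those three lemmas.

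Section \ref{background} fixes notation and lists the standard facts on which the main proof relies. Theorems \ref{measure thm}, \ref{convergence thm} and \ref{drift thm} are proved in Sections \ref{uniqueness section}, \ref{convergence section} and \ref{drift section} respectively.

\section{Background}\label{background}

\subsection{Random walks and general setting}

A measure $\mu\in\prob(G)$ is \emph{admissible} if every element of $G$ is a product of elements of $\supp(\mu)$. We write $(\Omega,\mathbb P)=(G,\mu)^{\mathbb N^*}$, $Z_0=e$ and $Z_n(\omega)=\omega_1\cdots\omega_n$.

Throughout, $X$ is a proper $\cat(0)$ space, and limits in $\overline X$ refer to the visual topology \cite[Chapter II.8]{BH99}. The space $\overline X$ is compact and metrizable, and isometries of $X$ extend to homeomorphisms of it. If a sequence in $X$ tends to $\xi\in\bd X$, so does every sequence at bounded distance from it. By the Arzel\`a--Ascoli theorem, a sequence of isometries $(g_n)$ with $(g_nx)$ bounded has a subsequence converging to an isometry $g$, uniformly on bounded sets. The convergence then holds pointwise on $\overline X$, since $g_n\circ c\to g\circ c$ for every ray $c$.

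\subsection{Rank one elements}

An \emph{axis} of an isometry $a$ is a geodesic line $\sigma:\mathbb R\to X$ such that $a\sigma(t)=\sigma(t+\ell)$ for some $\ell>0$ and all $t$. We put $a^\pm=\sigma(\pm\infty)$.

\begin{Def}
A geodesic line has \emph{rank one} if it is not the boundary of an isometrically embedded Euclidean half-plane. An isometry has \emph{rank one} if it has an axis and all its axes have rank one. The action of $G$ is \emph{non-elementary} if there is no $G$-invariant point of $\bd X$ and no $G$-invariant geodesic line.
\end{Def}

We shall use two general facts. The lines with the same endpoints as a given line $\sigma$ fill out a closed convex subset that splits isometrically as $C\times\mathbb R$, these lines being the sets $\{c\}\times\mathbb R$ \cite[Theorem II.2.14]{BH99}. A bounded complete $\cat(0)$ space has a circumcentre, which is fixed by all its isometries \cite[Proposition II.2.7]{BH99}.

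\subsection{Angular metric on the boundary}

For $p\in X$ and $y,z\in\overline X\setminus\{p\}$, let $\angle_p(y,z)\in[0,\pi]$ be the Alexandrov angle between the geodesics from $p$ to $y$ and to $z$. For $\xi,\eta\in\bd X$, let $\angle(\xi,\eta)=\sup_{p\in X}\angle_p(\xi,\eta)$.

\begin{prop}[{\cite[I.1.14, II.9.2, II.9.3, II.9.5]{BH99}}]\label{angles}
\leavevmode
\begin{enumerate}
\item\label{cont} For fixed $p$, the function $\angle_p$ is continuous on $(\overline X\setminus\{p\})^2$ and satisfies the triangle inequality.
\item The function $\angle$ is a metric on $\bd X$, invariant under isometries of $X$. As a supremum of continuous functions, it is lower semicontinuous for the visual topology.
\item\label{triangle} If $p\ne q$ are in $X$ and $\zeta\in\bd X$, then
\[
\angle_p(q,\zeta)+\angle_q(p,\zeta)\le\pi .
\]
If equality holds and neither angle is zero, the convex hull of the triangle $(p,q,\zeta)$ is a Euclidean half-strip with base $[p,q]$ and with these two angles.
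\end{enumerate}
\end{prop}

\subsection{Stationary measures}

A measure $\nu\in\prob(\overline X)$ is \emph{$\mu$-stationary} if $\nu=\sum_g\mu(g)\,g\nu$. Any weak-$*$ accumulation point of $\frac1n\sum_{k=1}^n\mu^{*k}*\delta_x$ is such a measure, so at least one exists.

\begin{prop}[Furstenberg \cite{Fur73}]\label{martingale}
If $\nu$ is $\mu$-stationary, then $Z_n(\omega)\nu$ has a weak-$*$ limit $\nu_\omega$ for almost every $\omega$, and $\nu=\int\nu_\omega\,d\mathbb P(\omega)$.
\end{prop}

\begin{proof}
For $f\in C(\overline X)$, stationarity makes $\int f(Z_n\zeta)\,d\nu(\zeta)$ a bounded martingale with mean $\int f\,d\nu$. Apply the martingale convergence theorem to a countable dense set of functions $f$.
\end{proof}

\section{Uniqueness of the stationary measure}\label{uniqueness section}

The hypotheses of Theorem \ref{measure thm} are in force for the rest of the paper. We fix a rank one element $a\in G$, an axis $\sigma$ of $a$ with translation length $\ell$, the basepoint $o=\sigma(0)$, and an arbitrary $\mu$-stationary measure $\nu\in\prob(\overline X)$.

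\subsection{Dynamics on the boundary}

\begin{lem}\label{angle lem}
Let $\xi,\eta,\zeta\in\bd X$, and let $(g_n)$ be isometries with $g_no\to\xi$ and $g_n^{-1}o\to\eta$. Every accumulation point $\zeta'$ of $(g_n\zeta)$ satisfies
\[
\angle(\xi,\zeta')+\angle(\eta,\zeta)\le\pi .
\]
\end{lem}

\begin{proof}
We may assume that $g_n\zeta\to\zeta'$. Fix $p,q\in X$. For large $n$, Proposition \ref{angles}(\ref{triangle}) applies to the triangle $(p,g_nq,g_n\zeta)$. Moving its second angle by $g_n^{-1}$, we get
\[
\angle_p(g_nq,g_n\zeta)+\angle_q(g_n^{-1}p,\zeta)\le\pi .
\]
The vertices $p$ and $q$ are fixed, so Proposition \ref{angles}(\ref{cont}) gives $\angle_p(\xi,\zeta')+\angle_q(\eta,\zeta)\le\pi$ in the limit. Now take the supremum over $p$ and $q$.
\end{proof}

Applied to the powers of $a$, this inequality gives the following.

\begin{lem}\label{axis lem}
If $\zeta\in\bd X\setminus\{a^-\}$, then $a^k\zeta\to a^+$ as $k\to+\infty$, and $\angle(a^-,\zeta)=\pi$.
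\end{lem}

\begin{proof}
Let $\zeta'$ be an accumulation point of $(a^k\zeta)_{k\ge0}$. We have
\begin{equation}\label{two ineq}
\angle(a^+,\zeta')\le\pi-\angle(a^-,\zeta)
\qquad\text{and}\qquad
\angle(a^-,\zeta')\le\angle(a^-,\zeta).
\end{equation}
The first inequality is Lemma \ref{angle lem}. The second follows by lower semicontinuity from $\angle(a^-,a^k\zeta)=\angle(a^-,\zeta)$. Since $\angle(a^-,\zeta)>0$ and $\angle(a^+,a^-)=\pi$, the first inequality excludes $\zeta'=a^-$.

Suppose that $\zeta'\neq a^+$, and put $\theta=\angle(a^+,\zeta')\in(0,\pi)$. By \eqref{two ineq}, at every point $p$ of $\sigma$,
\[
\pi\le\angle_p(a^+,\zeta')+\angle_p(a^-,\zeta')\le\angle(a^+,\zeta')+\angle(a^-,\zeta')\le\pi .
\]
Thus $\angle_p(a^+,\zeta')=\theta$ and $\angle_p(a^-,\zeta')=\pi-\theta$ all along $\sigma$. By Proposition \ref{angles}(\ref{triangle}), each triangle $(\sigma(-t),\sigma(t),\zeta')$ with $t>0$ spans a Euclidean half-strip. These half-strips increase with $t$, and their union is a Euclidean half-plane bounded by $\sigma$. This is impossible, as $\sigma$ has rank one.

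So $a^+$ is the only accumulation point, and the second inequality in \eqref{two ineq} reads $\pi\le\angle(a^-,\zeta)$.
\end{proof}

\begin{lem}\label{orbit lem}
Every $G$-orbit in $\bd X$ is infinite and has $a^+$ in its closure.
\end{lem}

\begin{proof}
If the orbit contains a point $\zeta\ne a^\pm$, then the points $a^k\zeta$ differ from $a^+$ and converge to it, which proves both claims. Otherwise the orbit is $\{a^+,a^-\}$, because $G$ fixes no boundary point. Then $G$ permutes the lines with endpoints $a^\pm$, whose union is $C\times\mathbb R$, and so acts on $C$ by isometries. If $C$ were unbounded, it would contain a ray issuing from each of its points, by properness and convexity, and $\sigma$ would bound a Euclidean half-plane. Hence $C$ is bounded. Its circumcentre gives a $G$-invariant line, contrary to non-elementarity.
\end{proof}

\subsection{Angular balls are null sets}

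We come to the maximum principle.

\begin{prop}\label{null}
For every $\eta\in\bd X$, the set $\{\zeta\in\bd X:\angle(\eta,\zeta)<\pi\}$ is $\nu$-null.
\end{prop}

\begin{proof}
We must show that the non-negative function
\[
\Phi(\eta)=\int_{\bd X}\big(\pi-\angle(\eta,\zeta)\big)\,d\nu(\zeta)
\]
vanishes on $\bd X$. By Fatou's lemma it is upper semicontinuous, so it attains its maximum $m$ on a non-empty closed set $M\subseteq\bd X$. Stationarity of $\nu$ and invariance of $\angle$ give
\[
\Phi(\eta)=\sum_{g\in G}\mu(g)\,\Phi(g^{-1}\eta).
\]
Therefore $g^{-1}M\subseteq M$ for all $g\in\supp(\mu)$, and by admissibility for all $g\in G$. By Lemma \ref{orbit lem}, $M$ contains $a^+$, and hence the whole infinite orbit $Ga^+$.

By Lemma \ref{axis lem} applied to $a^{-1}$, the point $a^+$ makes an angle $\pi$ with every other boundary point. The same is then true of each $\eta\in Ga^+$, so that $m=\Phi(\eta)=\pi\,\nu(\{\eta\})$. Infinitely many points thus have mass $m/\pi$, and so $m=0$.
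\end{proof}

\begin{cor}\label{dirac}
If $g_n\in G$ and $g_no\to\xi\in\bd X$, then $g_n\nu\to\delta_\xi$.
\end{cor}

\begin{proof}
It is enough to find, inside any subsequence, a further one along which this holds. Since $d(o,g_n^{-1}o)=d(o,g_no)\to\infty$, we may therefore assume that $g_n^{-1}o\to\eta\in\bd X$. We have $g_n\zeta\to\xi$ for every $\zeta\in X$, and by Lemma \ref{angle lem} also for every $\zeta\in\bd X$ with $\angle(\eta,\zeta)=\pi$. These points have full measure by Proposition \ref{null}, and dominated convergence concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure thm}]
Given $k\geq 1$, choose $r\geq1$ with $\mu^{*r}(a^k)>0$. The increments $Z_{jr}^{-1}Z_{(j+1)r}$ are independent with law $\mu^{*r}$, so almost surely one of them equals $a^k$. Two points of the path $(Z_no)$ are then at distance $k\ell$. Hence the path is almost surely unbounded, and has an accumulation point in $\bd X$.

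By Proposition \ref{martingale} and Corollary \ref{dirac}, every such accumulation point $\xi$ satisfies $\delta_\xi=\nu_\omega$. So almost surely the path has exactly one accumulation point $z^+(\omega)$ in $\bd X$, and
\begin{equation}\label{limit}
Z_n(\omega)\nu\longrightarrow\delta_{z^+(\omega)} .
\end{equation}
In particular $z^+$ is measurable, and its law is $\int\nu_\omega\,d\mathbb P(\omega)=\nu$. The definition of $z^+$ does not involve $\nu$, so $\nu$ is unique.
\end{proof}

\section{Convergence of the random walk}\label{convergence section}

It only remains to exclude accumulation points inside $X$.

\begin{proof}[Proof of Theorem \ref{convergence thm}]
Fix $\omega$ such that $z^+(\omega)$ is defined and \eqref{limit} holds. If $(Z_no)$ had a bounded subsequence, a further subsequence of $(Z_n)$ would converge pointwise on $\overline X$ to an isometry $g$. Then \eqref{limit} would give $g\nu=\delta_{z^+(\omega)}$, so $\nu$ would be a Dirac mass at a boundary point. Proposition \ref{null}, with $\eta$ equal to that point, forbids this.

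Thus $z^+(\omega)$ is the only accumulation point of $(Z_no)$ in the compact space $\overline X$, that is, $Z_no\to z^+(\omega)$. For any $x\in X$ the distance $d(Z_nx,Z_no)$ is constant, so $Z_nx$ has the same limit. We have already seen that the law of $z^+$ is $\nu$.
\end{proof}

This completes the proof of the main theorem. As a by-product, the maximum principle also gives the geometric description of limit points found in \cite{LB22}.

\begin{cor}\label{rank one cor}
Each $\eta\in\bd X$ is joined to $\nu$-almost every $\zeta\in\bd X$ by a rank one geodesic.
\end{cor}

\begin{proof}
Let $d_T$ be the length metric induced by $\angle$. It is invariant and lower semicontinuous, and two points with $d_T>\pi$ are joined by a rank one geodesic \cite[Theorem II.4.11]{Bal95}. The points of $Ga^+$ are isolated for $\angle$, hence at infinite $d_T$-distance from all other points. The proof of Proposition \ref{null} therefore applies with $e^{-d_T}$ in place of $\pi-\angle$, and shows that $d_T(\eta,\zeta)=\infty$ for $\nu$-almost every $\zeta$.
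\end{proof}

\section{Positivity of the drift}\label{drift section}

Like Le Bars, we follow Y.~Guivarc'h and A.~Raugi \cite{GR85} and write a horofunction along the path as a sum of stationary increments. We use the following theorem of H.~Kesten, which requires neither ergodicity nor integrability.

\begin{thm}[\cite{Kes75}]\label{kesten}
Let $S_n$ be the partial sums of a stationary sequence of real random variables. Then $\liminf S_n/n>0$ almost surely on the event $\{S_n\to+\infty\}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{drift thm}]
We may take $x=o$. The measure $\check\mu(g)=\mu(g^{-1})$ is admissible; let $\check\nu\in\prob(\bd X)$ be its stationary measure. Let $h_\zeta$ be the Busemann function of $\zeta\in\bd X$ with $h_\zeta(o)=0$. The map
\[
T\big((\omega_1,\omega_2,\dots),\zeta\big)=\big((\omega_2,\omega_3,\dots),\omega_1^{-1}\zeta\big)
\]
preserves $\mathbb P\otimes\check\nu$. Setting $H(\omega,\zeta)=h_\zeta(\omega_1o)$, the identity $h_\zeta(gy)=h_\zeta(go)+h_{g^{-1}\zeta}(y)$ gives
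\[
h_\zeta(Z_no)=\sum_{k=0}^{n-1}H\circ T^k(\omega,\zeta).
\]
Since $h_\zeta(Z_no)\le d(o,Z_no)$, by Theorem \ref{kesten} it suffices to show that $h_\zeta(Z_no)\to+\infty$ for almost every $(\omega,\zeta)$.

Proposition \ref{null} for $\check\mu$ shows that $\angle(z^+(\omega),\zeta)=\pi$ almost surely. Choose $p\in X$ with $\angle_p(z^+(\omega),\zeta)>2\pi/3$, let $c$ be the ray from $p$ to $\zeta$, and put $r_n=d(p,Z_no)$. By Theorem \ref{convergence thm}, $r_n\to\infty$ and $\angle_p(Z_no,\zeta)>2\pi/3$ for large $n$. For such $n$, the $\cat(0)$ law of cosines yields
\[
d(Z_no,c(t))^2\ge r_n^2+t^2+r_nt\ge(t+r_n/2)^2 .
\]
Letting $t\to\infty$, we obtain $h_\zeta(Z_no)\ge h_\zeta(p)+r_n/2$, which tends to $+\infty$.

If $\mu$ has finite first moment, then $\frac1n d(o,Z_no)$ converges almost surely to a constant, the drift, by Kingman's subadditive ergodic theorem. We have just shown that this constant is positive.
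\end{proof}

\end{document}
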